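# Extremal black holes with gauged scalar hair: existence with magnetic charge, absence without it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electric and dyonic black holes with self-interacting gauged scalar hair are known numerically at positive temperature. We prove that, with full backreaction, such hair also exists at zero temperature, but only if the black hole is magnetically charged. For every monopole number $k\geq1$ the grand potential has a minimiser among spherical configurations, and this minimiser is an extremal black hole. For the bounded exponential potential it is hairy in an explicit range of couplings. For the sextic potential it is hairy at weak coupling. We also determine the near-horizon geometry for the bounded potential, and show that suitable couplings give any prescribed finite differentiability across the horizon.

## 1 Introduction

A static, spherical, asymptotically flat black hole cannot support a neutral, minimally coupled scalar field with non-negative potential [1]. A similar statement was put forward for charged scalars [2], but its proof does not cover massive fields [3]. Black holes with massive, self-interacting charged hair were then found numerically [3, 4, 5].

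Herdeiro, Radu and Shnir added magnetic charge, using a scalar multiplet with a sextic potential [6]. From an extrapolation of their data they conjectured that extremal dyonic black holes with hair exist. Brihaye, Hartmann and Horton compared electric and dyonic solutions for a bounded exponential potential [7] (see also [8]). They saw branches along which the Hawking temperature $T_H$ appears to vanish, but could not go below $T_H\approx10^{-3}$. They also state that extremal black holes carry no scalar hair. For free test fields on the electric Reissner-Nordström (RN) background this is a theorem, whose proof becomes inconclusive once self-interactions are included [9].

Extremal hair is known in other theories, with non-Abelian fields [10, 11] or with a non-minimally coupled neutral scalar [12]. In the latter case magnetic charge is also essential. To our knowledge, no zero-temperature hairy solution has been established in the models of [3–8].

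Here we settle the existence question analytically.

- Without magnetic charge there is no extremal hairy black hole, whatever the couplings (Theorem 1).
- With monopole number $k\geq1$, the state of lowest grand potential is an extremal black hole (Theorem 2).
- In the model and units of [7], this black hole is hairy whenever
$$28\,g\sqrt k\;\leq\; g^2V_\infty^2\;<\;\min\{1,\;g^2/\alpha\}. \tag{1}$$
Here $g$ and $\alpha$ are the gauge and gravitational couplings, and $V_\infty$ is the potential difference between infinity and the horizon. Extremal hairy solutions also exist in the model of [6] (Theorem 3).
- For the bounded potential, the hair vanishes on an RN throat with an explicit exponent (Theorem 4).

Treating the mass as a functional of the matter fields goes back to work on gravitating monopoles [13]. Minimising sequences that develop an extremal horizon were described in [14].

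Section 2 sets up the model and Section 3 analyses the horizon. Section 4 treats the electric case and then the dyonic case. Section 5 contains the conclusions.

## 2 The model

We consider $k+1$ complex scalars with action
$$\mathcal S=\int d^4x\sqrt{-\det g_{\mu\nu}}\,\Big[\frac{\mathcal R}{4\alpha}-\frac14F_{\mu\nu}F^{\mu\nu}-\sum_{j=0}^k D_\mu\Phi_j(D^\mu\Phi_j)^*-U\Big(\sum_{j}|\Phi_j|^2\Big)\Big],$$
where $D_\mu=\partial_\mu-igA_\mu$ and $\alpha,g>0$. The scalar mass is set to one. Throughout, $U$ is smooth and
$$U(0)=0,\qquad U'(0)=1,\qquad \inf_{x\geq\delta}U(x)>0\quad\text{for all }\delta>0 .$$
The main example is the bounded potential $U(x)=1-\exp(-x)$ of [7]. The sextic potential used in [6] also qualifies after rescaling.

### 2.1 The Ansatz and equations of motion

We use the Ansatz of [6, 7], in the gauge where the scalars are time independent:
$$ds^2=-\sigma^2N\,dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad N=1-\frac{2\mu}{r},\qquad A=V\,dt-\frac{k}{2g}\cos\theta\,d\varphi,$$
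$$\Phi_j=\binom kj^{1/2}\phi(r)\,\sin^{k-j}\tfrac\theta2\,\cos^j\tfrac\theta2\,\exp\!\big(i(\tfrac k2-j)\varphi\big).$$
The magnetic charge has magnitude $Q_m=k/(2g)$. Put
$$\kappa=\frac k2,\qquad\beta=\frac{\alpha}{g^2},\qquad v=gV .$$
Let $q(r)/g$ be the electric charge within radius $r$, and let $p$ be the scalar momentum. We abbreviate
$$e^2=\frac{\beta(q^2+\kappa^2)}{r^2},\qquad \mathcal A=\alpha r^2(\phi'^2+p^2),\qquad \mathcal B=\alpha(\kappa\phi^2+r^2U)+\frac{e^2}{2}.$$
Here $U$ and its derivative $U'$ are evaluated at $\phi^2$. All other primes denote $d/dr$.

The field equations of [7] split into two constraints,
$$\mu'=N\mathcal A+\mathcal B,\qquad q'=2g^2r^2\phi p, \tag{2}$$
and the static equations
$$\sigma'=\frac{2\mathcal A}{r}\sigma,\quad v'=\frac{\sigma q}{r^2},\quad p=\frac{v\phi}{\sigma N},\quad(\sigma r^2N\phi')'=\sigma(\kappa+r^2U')\phi-r^2vp. \tag{3}$$

A **configuration** consists of a radius $r_h>0$ and functions $\phi\in H^1_{\rm loc}$, $p\in L^2_{\rm loc}$, $q$, $\mu$ on $(r_h,\infty)$. We require that $q,\mu$ be locally absolutely continuous solutions of (2), with
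$$N>0,\qquad \lim_{r\downarrow r_h}N=0,\qquad M:=\mu(\infty)<\infty .$$
Then $\mu$ is non-decreasing and $0<N<1$.

A **black hole solution** is a configuration that also satisfies (3), with $\sigma(\infty)=1$ and hence $0<\sigma\leq1$. It is **hairy** if $\phi\not\equiv0$. We assume no expansion at the horizon.

### 2.2 The equations in terms of proper distance

Let $a=\sqrt N$ and $d\ell=dr/a$. Then $\ell$ ranges over $(\ell_h,\infty)$ with $\ell_h\geq-\infty$. A dot denotes $d/d\ell$. With $S=\dot\phi^2+a^2p^2$, the first constraint reads
$$2r\dot a=1-a^2-2\alpha r^2S-2\mathcal B. \tag{4}$$

**Lemma 1.** *Every configuration has the following properties.*

*(a) On an $\ell$-interval $I$ of length at most one on which $r\geq r_0$,*
$$\int_I\Big(\alpha rS+\frac{\mathcal B}{r}\Big)d\ell\leq1+\frac1{2r_0}.$$

*(b) $\sup_{r\geq R}|\phi|\to0$ as $R\to\infty$, uniformly over all configurations.*

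*(c) The limit $Q=q(\infty)$ exists and is finite.*

*(d) There are radii $r_i\downarrow r_h$ with $e^2(r_i)<1$. In particular $r_h\geq\kappa\sqrt\beta$.*

*Proof.* For (a), divide (4) by $2r$, integrate, and use $0<a<1$.

By (a), $\int_I(\dot\phi^2+U)\,d\ell=O(1/r_0)$ on unit intervals. So for large $r_0$ the field $\phi$ is small at some point of $I$ and has small oscillation on $I$. This proves (b).

At large $r$ we have $U\geq\phi^2/2$ and $N\geq1/2$, so $|q'|\leq C\mu'$. This proves (c).

Finally, $(rN)'\leq1-e^2$, while $rN$ is positive and tends to zero at $r_h$. This proves (d). ∎

The total electric charge is $Q_e=Q/g$.

For a solution, define the lapse $\lambda=\sigma a$ and put $h=\dot\lambda/\lambda$, $w=v/\lambda$. Then $\lambda\leq a$ and $S=\dot\phi^2+w^2\phi^2$. Equations (2)–(4) give
$$\frac{\dot\sigma}{\sigma}=\frac{2\alpha rS}{a},\qquad \dot a=ah-2\alpha rS, \tag{5}$$
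$$1-2\mathcal B=a^2+2rah-2\alpha r^2S, \tag{6}$$
$$\dot q=2g^2r^2w\phi^2,\qquad\dot v=\frac{\lambda q}{r^2},\qquad\dot w=\frac q{r^2}-hw, \tag{7}$$
$$(r^2\lambda\dot\phi)^{\textstyle\cdot}=r^2\lambda\,c\,\phi,\qquad c:=\frac{\kappa}{r^2}+U'-w^2 . \tag{8}$$
Differentiating (6) and using (5), (7) and (8) gives the remaining Einstein equation,
$$(r^2\dot\lambda)^{\textstyle\cdot}=f\lambda,\qquad f:=e^2+\alpha r^2(4w^2\phi^2-2U). \tag{9}$$
Note that $|f|\leq2\mathcal B+4\alpha r^2S$.

The temperature is $T_H=\frac1{2\pi}\lim_{\ell\downarrow\ell_h}\dot\lambda$. A solution is **extremal** if $T_H=0$.

## 3 Scalar hair close to the horizon

In this section we consider an arbitrary hairy solution with $k\geq0$.

### 3.1 The synchronisation condition

The synchronisation condition of [3, 4] follows from finiteness of the mass.

**Lemma 2.** *We have $v(r_h)=0$. Either $v\equiv q\equiv0$, or, after an overall change of sign, $v>0$, $q>0$ and $q$ is non-decreasing. In both cases $q_h=q(r_h)\geq0$ exists.*

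*Proof.* Finite mass gives $q\in L^2(dr)$ near $r_h$, so $v$ has bounded variation there. Also $(r\sigma N)'=\sigma(1-2\mathcal B)\leq1$. Hence the tortoise coordinate, $dx=dr/(\sigma N)$, tends to $-\infty$ at the horizon.

Suppose that $v(r_h)\neq0$. Since
$$\int N\mathcal A\,dr=\alpha\int\frac{r^2}{\sigma}(\phi_x^2+v^2\phi^2)\,dx<\infty,$$
the function $Y=r^4(\phi_x^2+v^2\phi^2)$ is integrable near $x=-\infty$, and $\phi\to0$ there. The scalar equation is
$$(r^2\phi_x)_x=[\lambda^2(\kappa+r^2U')-r^2v^2]\phi . \tag{10}$$
It implies $|Y_x|\leq C\big(\lambda^2+|(r^4v^2)_x|\big)Y$. The coefficient is integrable, because $\lambda^2dx=\sigma\,dr$. So $Y$ has a positive limit at $-\infty$, which contradicts its integrability.

Next, $(vq)'\geq0$ by (2) and (3). If $vq<0$ at some radius, then $v^2$ is decreasing on the whole interval from $r_h$ to that radius. This is impossible since $v(r_h)=0$. Thus $vq\geq0$ and $v^2$ is non-decreasing. The pair $(v,q)$ solves a linear system, so it cannot vanish on an interval unless it vanishes identically. The sign statements follow. ∎

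### 3.2 Horizons at finite distance

**Lemma 3.** *If $\ell_h>-\infty$, then $T_H>0$. Moreover $\phi$ has a limit at $r_h$, the function $\mathcal A$ is integrable in $r$ there, and $2\mathcal B(r_h)<1$.*

*Proof.* Put $\ell_h=0$. By Lemma 1(a), $\dot\phi\in L^2$ and $f\in L^1$ near $0$. The lapse is a positive solution of the linear equation (9) with $\lambda(0)=0$, so $\dot\lambda(0)>0$.

From (7) we get $v=O(\ell^2)$ and $w=O(\ell)$. By (8), $r^2\lambda\dot\phi$ equals a constant plus $O(\ell^2)$. The constant vanishes because $\dot\phi\in L^2$. Hence $S=O(\ell^2)$.

Since $a\geq\lambda$, equation (5) now gives $\sigma(r_h)>0$, which means that $\mathcal A$ is integrable. It also gives $\dot a\to\dot\lambda(0)/\sigma(r_h)>0$. Then (4) yields $2\mathcal B(r_h)<1$. ∎

### 3.3 Horizons at infinite distance

**Lemma 4.** *If $\ell_h=-\infty$, then $T_H=0$. If in addition $k=0$ or $U'\geq0$, then as $\ell\to-\infty$,*
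$$\phi\to0,\qquad S\to0,\qquad e^2\to1,\qquad rh\to1,\qquad w\to q_h/r_h. \tag{11}$$

*Proof.* The function $z=r^2h$ obeys
$$\dot z=f-z^2/r^2. \tag{12}$$
On $\ell\leq1$ we have $r\leq r_1$ for some $r_1$. By Lemma 1(a), the integrals of $|f|$ over unit intervals there are bounded by some $C_0$.

Fix $\ell_0\leq0$ and put $\tilde z=z-\int_{\ell_0}^\ell f$. Within unit distance of $\ell_0$, we have $\dot{\tilde z}\leq-\tilde z^2/(4r_1^2)$ whenever $|\tilde z|\geq2C_0$. If $|z(\ell_0)|>2C_0+4r_1^2$, then $\tilde z$ blows up within that distance, backwards if it is positive and forwards if it is negative. So $h$ is bounded on $\ell\leq0$, and $\dot\lambda=h\lambda\to0$.

Since $a\,d\ell=dr$, the function $a$ is integrable on $(-\infty,0)$. By (5) so is $S$, and by (6) so is $1-2\mathcal B$. We distinguish three cases.

*Case $q_h>0$.* Boundedness of $h$ gives $v=\int_{-\infty}^\ell\lambda q/r^2\geq c_0\lambda$ with $c_0>0$. So $w\geq c_0$. Then $\phi\in H^1(-\infty,0)$, and $\phi\to0$.

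*Case $q_h=0$, $k=0$.* Here $e\to0$ and
$$f=-1+2e^2+(1-2\mathcal B)+4\alpha r^2w^2\phi^2 .$$
The last two terms are integrable. Thus (12) contradicts the boundedness of $z$, and this case does not occur.

*Case $q_h=0$, $k\geq1$, $U'\geq0$.* Lemma 1(a) bounds $\phi$ in $H^1$ on unit intervals. So $\phi$ is bounded and $\mathcal B$ is uniformly continuous. Hence $2\mathcal B\to1$, and $S\to0$ by (6). Suppose that $\phi(\ell_i)\to\phi_*\neq0$ along a sequence $\ell_i\to-\infty$. Uniformly on $[\ell_i,\ell_i+1]$ we then have $\phi\to\phi_*$ and $w\to0$, so
$$\ddot\phi\to\big(\kappa/r_h^2+U'(\phi_*^2)\big)\phi_*\neq0 .$$
This contradicts $\dot\phi\to0$. Therefore $\phi\to0$.

Now that $\phi\to0$, the function $\mathcal B$ has a limit, which must be $1/2$. It follows that $e^2\to1$, $S\to0$ and $f\to1$.

For very negative $\ell$, equation (12) allows $z$ to cross any given level other than $\pm r_h$ in only one direction. So $z$ converges, and its limit is $\pm r_h$. The sign is positive because $\lambda\to0$. Finally, l'Hôpital's rule gives $\lim w=\lim q/(r^2h)=q_h/r_h$. ∎

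A hairy solution is thus extremal exactly when its horizon lies at infinite proper distance.

## 4 Extremal black holes with scalar hair

### 4.1 Electrically charged black holes

**Theorem 1.** *For $k=0$ and any $\alpha,g>0$, there is no extremal hairy black hole solution.*

*Proof.* Suppose that there is one. Then (11) holds and $q_h>0$. Put
$$b=rh,\quad e=\frac{\sqrt\beta\,q}{r},\quad y=\sqrt\beta\,w,\quad\Gamma=\alpha r^2\dot\phi^2,\quad\Theta=\alpha r^2w^2\phi^2 .$$
The functions $e$ and $y$ are positive, and $b,e,y\to1$ at the horizon. Equations (5) and (7) become
$$r\dot a=ab-2\Gamma-2\Theta,\qquad r\dot e=\frac{2\Theta}{y}-ae,\qquad r\dot y=e-by. \tag{13}$$

Let $P$ be the rescaled radial pressure of the scalar field, and let $J$ be the following companion:
$$P=\Gamma+\Theta-\alpha r^2U=\frac{a^2+e^2-1}{2}+ab,\qquad J=\frac{a^2+e^2-1}{2}+\frac{ae}{y}.$$
The second expression for $P$ is (6). Note that $J-P=a(e/y-b)$. From (8) and (13),
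$$r\dot P=2aP-2\Gamma(b+2a)+2\Theta\Big(\frac ey-b\Big), \tag{14}$$
$$r\dot J=-(J-P)\Big(a+\frac{2e}y\Big)-2\Gamma\Big(a+\frac ey\Big)-a\Big(1-\frac1{y^2}\Big)(2\Theta+e^2). \tag{15}$$

We will show that $Z=\max\{P,J\}$ is non-increasing. It is locally Lipschitz and tends to zero at the horizon. Let
$$Z^*(\ell)=\sup_{\ell'\leq\ell}\max\{Z(\ell'),0\}.$$
We work on an arbitrary half-line $\ell\leq\ell_1$, and constants may depend on $\ell_1$.

First we bound $y$ from below. The function $D=\beta vq-r^2\dot\lambda$ satisfies, by (7) and (9),
$$\dot D=2\lambda(\Gamma-P),\qquad\big[\lambda^2(y^2-1)\big]^{\textstyle\cdot}=\frac{2\lambda D}{r^2}.$$
Both $D$ and $\lambda^2(y^2-1)$ vanish at the horizon. Since $h\to1/r_h$, we have $\int_{-\infty}^\ell\lambda^n\leq C\lambda^n$ for $n=1,2$. Two integrations give $D\geq-C\lambda Z^*$ and then
$$y^2-1\geq-CZ^*. \tag{16}$$

Where $P\geq J$, we have $b\geq e/y>0$, so (14) gives $r\dot P\leq2aZ^*-4a\Gamma$.

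Where $J\geq P$, equations (15) and (16) give $r\dot J\leq CaZ^*-2a\Gamma$. Here we use that $1/y$, $\Theta$ and $e$ are bounded on the half-line.

Hence, almost everywhere,
$$r\dot Z\leq CaZ^*-2a\Gamma. \tag{17}$$
Integrating gives $Z^*\leq C\int_{r_h}^rZ^*\,dr$. By Gronwall's inequality, $Z^*\equiv0$.

Since $\ell_1$ was arbitrary, we have $y\geq1$ and $r\dot Z\leq-2a\Gamma$ on the whole exterior. At infinity $a\to1$ and $e\to0$, so $J\to0$. A non-increasing function $Z\geq J$ that starts at zero must then vanish identically. Hence $\Gamma\equiv0$, and $\phi\equiv0$ by (11). This is a contradiction. ∎

### 4.2 Electrically and magnetically charged black holes

From now on $k\geq1$. Fix $\omega>0$ with
$$\omega^2<\min\{1,1/\beta\}, \tag{18}$$
and define the zero-temperature grand potential of a configuration by
$$F=M-\beta\omega Q .$$
The horizon radius and the horizon charge are both left free.

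If $\phi\equiv0$, then $M=r_h/2+\beta(Q^2+\kappa^2)/(2r_h)$. The minimum of $F$ over these bald configurations is
$$F_{\rm RN}=\min_Q\Big[\sqrt{\beta(Q^2+\kappa^2)}-\beta\omega Q\Big]=\kappa\sqrt\beta\sqrt{1-\beta\omega^2}. \tag{19}$$
It is attained by the extremal RN black hole with $Q=\omega r_h$. (We may take $p=0$ here, since a non-zero $p$ only raises $M$.)

#### 4.2.1 The ground state

**Theorem 2.** *Let $k\geq1$ and $\alpha,g>0$, and assume (18). Then $F$ attains its minimum over all configurations. Every minimiser is an extremal black hole solution, smooth for $r>r_h$, with $V(r_h)=0$ and $gV_\infty=\omega$. Either $\phi\equiv0$, or $\phi$ has no zeros and decays exponentially at infinity.*

*Proof.*

**Step 1: coercivity.** Choose $\omega_1>\omega$ that also satisfies (18). By Lemma 1(b) there is a radius $R$ such that every configuration has $|\phi|\leq1$ and $U\geq\omega_1^2\phi^2$ for $r\geq R$.

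Let $E=r(1-a)$ be the Brown-York energy [15], which tends to $M$ at infinity. By (4),
$$\dot E=-\frac{E^2}{2r^2}+\alpha r^2S+\mathcal B .$$
For $r\geq R$ we also have
$$\beta\omega_1\dot q=2\alpha r^2\omega_1\phi\,ap\leq\alpha r^2(U+S).$$
So $X=\beta\omega_1q-E$ satisfies
$$\dot X\leq\frac{E^2-\beta q^2}{2r^2}\qquad(r\geq R).$$
Where $X\geq0$, we have $E^2\leq\beta^2\omega_1^2q^2\leq\beta q^2$. Thus $\max\{X,0\}$ is non-increasing for $r\geq R$.

If $r_h\geq R$, then $X(r_i)<0$ for large $i$, by Lemma 1(d) and $\beta\omega_1^2<1$.

If $r_h<R$, apply Lemma 1(a) to the unit interval starting at $R$. It bounds $q$ in $L^2$ and $\dot q$ in $L^1$ there, so it bounds $X(R)$.

In both cases $\beta\omega_1Q\leq M+C$, with $C$ independent of the configuration. Therefore
$$F\geq(1-\omega/\omega_1)M-C .$$
So $F$ is bounded below, and $M$ and $Q$ are bounded along a minimising sequence.

**Step 2: compactness.** Take a minimising sequence, and extend each $\mu_j$ by $r/2$ inside its horizon. By Helly's theorem, a subsequence converges to a right-continuous, non-decreasing function $\mu$ at all its continuity points.

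The function $N=1-2\mu/r\geq0$ is lower semicontinuous. It vanishes for $r<\kappa\sqrt\beta$ by Lemma 1(d), and it is positive for large $r$. Let $r_h$ be its largest zero. The magnetic charge is what guarantees $r_h>0$.

By monotonicity of the $\mu_j$, the functions $N_j$ are eventually bounded away from zero on each compact subinterval of $(r_h,\infty)$. There (2) bounds $\phi_j$ and $q_j$ in $H^1$, and $p_j$ in $L^2$. Along a subsequence, $\phi_j$ and $q_j$ converge locally uniformly, and $\phi_j'$ and $p_j$ converge weakly in $L^2_{\rm loc}$.

The second constraint passes to the limit. Since $\sqrt{N_j}\to\sqrt N$ boundedly almost everywhere, weak lower semicontinuity gives
$$d\mu\geq(N\mathcal A+\mathcal B)\,dr\qquad\text{on }(r_h,\infty). \tag{20}$$

To restore equality, solve the first constraint, which is linear in $\mu$, outwards from $\mu_\epsilon(r_h+\epsilon)=\mu(r_h+\epsilon)$. By (20), $\mu_\epsilon\leq\mu$. So $\mu_\epsilon$ is increasing in $r$, and $\mu_\epsilon\geq r_h/2$. As $\epsilon\downarrow0$, these functions decrease to a solution $\tilde\mu$ with $r_h/2\leq\tilde\mu\leq\mu$. Hence $(r_h,\phi,p,q,\tilde\mu)$ is a configuration.

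It remains to control the tails. Beyond a radius independent of $j$, we have $N_jU(\phi_j^2)\geq\omega^2\phi_j^2$. There
$$\mu_j'\geq\alpha r^2\big(N_jp_j^2+U(\phi_j^2)\big)\geq\beta\omega|q_j'| .$$
So $F_j\geq\mu_j(r)-\beta\omega q_j(r)$ for all large $r$. Letting $j\to\infty$ and then $r\to\infty$ gives $\inf F\geq\tilde\mu(\infty)-\beta\omega Q$. The infimum is therefore attained.

**Step 3: the field equations.** For any minimiser, define
$$\sigma=\exp\Big(-\int_r^\infty\frac{2\mathcal A}{r}\,dr\Big),\qquad v=\omega-\int_r^\infty\frac{\sigma q}{r^2}\,dr .$$
Vary $\phi$ and $p$ by smooth functions with compact support in $(r_h,\infty)$, and integrate (2) outwards. Small variations preserve $N>0$. To first order, $(\sigma\,\delta\mu)'=\sigma(N\delta\mathcal A+\delta\mathcal B)$. Integrating the $\delta q$ term by parts, we find
$$\frac{\delta F}{2\alpha}=\int\Big[\sigma Nr^2(\phi'\delta\phi'+p\,\delta p)+\sigma(\kappa+r^2U')\phi\,\delta\phi-r^2v(p\,\delta\phi+\phi\,\delta p)\Big]dr .$$
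Its vanishing gives (3), and smoothness follows from the equations.

Changing the signs of $\phi$ and $p$ wherever $\phi<0$ gives another minimiser. So $|\phi|$ is smooth, and every zero of $\phi$ is a double zero. By uniqueness for the scalar equation, either $\phi\equiv0$ or $\phi$ has no zeros. In the second case we take $\phi>0$.

Since $\omega<1$, equation (10) gives $(r^2\phi_x)_x\geq\delta^2r^2\phi$ at large $x$, for some $\delta>0$. The maximum principle then yields $\phi\leq C\exp(-\delta x)$.

**Step 4: extremality.** A bald minimiser is the RN solution in (19). For a hairy minimiser, Lemma 2 gives $V(r_h)=0$. Suppose that $\ell_h>-\infty$, so that Lemma 3 applies.

Extend $\phi$ and $q$ by constants, and $p$ by zero, to $[r_h-\epsilon,r_h]$. Solve (2) with a new horizon at $r_h-\epsilon$, and call the new mass function $\hat\mu$. For small $\epsilon$ we have $\hat\mu'=\mathcal B<1/2$ on the added interval. So $\hat\mu<r/2$ on $(r_h-\epsilon,r_h]$.

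For $r>r_h$, the product $\sigma(\hat\mu-\mu)$ is constant. It is negative because $\sigma(r_h)>0$. The new configuration thus has the same $Q$ and a smaller $M$, which contradicts minimality.

Hence $\ell_h=-\infty$, and $T_H=0$ by Lemma 4. ∎

#### 4.2.2 Couplings for which the ground state is hairy

**Theorem 3.** *Let $k\geq1$ and assume (18). Every minimiser is hairy in each of the following cases.*

*(a) $U\leq1$, as for the exponential potential, and $28\,g\sqrt k\leq\omega^2$.*

*(b) $U(x_0)<\omega^2x_0$ for some $x_0>0$, and $g$ is sufficiently small at fixed $k$, $\beta$, $\omega$.*

*In both cases the minimisers satisfy $M^2<\alpha(Q_e^2+Q_m^2)$.*

*Proof.* Choose $r_0>0$, a value $q(r_0)$, and fields $\phi\in H^1$, $p\in L^2$ with bounded support in $[r_0,\infty)$. Solve (2) with $\mu(r_0)=r_0/2$. Then $\mu>0$, so $\mu'\leq\mathcal A+\mathcal B$. Restricting to the exterior of the largest zero of $N$ gives a configuration. Hence
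$$\min F\leq\frac{r_0}2+\int_{r_0}^\infty(\mathcal A+\mathcal B)\,dr-\beta\omega Q. \tag{21}$$
It suffices to make the right-hand side smaller than $F_{\rm RN}$. The mass inequality then follows from (19).

**(a)** Take $r_0=\kappa\sqrt\beta$ and $q(r_0)=0$. The term $r_0/2$ and the magnetic field energy add up to $\kappa\sqrt\beta$. By (18),
$$\kappa\sqrt\beta-F_{\rm RN}\leq\kappa\beta^{3/2}\omega^2\leq\kappa\beta\omega .$$

Let $\xi=\omega r$, $\nu=\pi/10$ and $L^2=4k(4k+10)$. On the shell $4k\leq\xi\leq4k+10$, which lies outside $r_0$, put
$$\phi=\frac{C}{r}\sin\big(\nu(\xi-4k)\big),\qquad p=\nu\omega\phi .$$
Both fields vanish elsewhere. Then $Q=2g^2\nu\omega\int r^2\phi^2dr$, and the choice of $C$ allows any $Q>0$.

Let $\langle\cdot\rangle$ denote the average with weight $r^2\phi^2$. This weight is symmetric about the midpoint of the shell and decreases away from it. The symmetrised function $\xi^{-2}$ increases away from the midpoint. By Chebyshev's integral inequality, $\langle\xi^{-2}\rangle$ is at most the unweighted average, which is $L^{-2}$. Consequently $\langle\xi^{-1}\rangle\leq L^{-1}$.

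The remaining terms in (21) satisfy
$$\int\mathcal A\,dr=\beta\omega\,\nu Q,\qquad\alpha\kappa\int\phi^2dr\leq\beta\omega\,\frac{\kappa Q}{2\nu L^2},$$
$$\frac\beta2\int\frac{q^2}{r^2}dr\leq\frac{\beta Q}2\int\frac{q'}{r}dr\leq\beta\omega\,\frac{Q^2}{2L},\qquad\alpha\int r^2U\,dr\leq\beta\omega\,\frac{g^2}{\omega^4}\Big(10L^2+\frac{1000}3\Big).$$

For all $k\geq1$ we have
$$1-\nu-\frac{\kappa}{2\nu L^2}\geq1-\nu-\frac1{224\,\nu}>0.67,\qquad L\geq4k+3.4 .$$
By assumption $g^2/\omega^4\leq1/(784k)$. Choosing $Q=0.67L$ gives
$$\frac{\min F-F_{\rm RN}}{\beta\omega}\leq\frac k2-0.224\,(4k+3.4)+\frac{160k^2+400k+1000/3}{784\,k}\leq0.175-0.191\,k<0 .$$

**(b)** Let $r_0$ and $q(r_0)=\omega r_0$ be the values for the RN minimiser, and take $p=\omega\phi$. For a fixed profile $\phi$, inequality (21) becomes
$$\min F-F_{\rm RN}\leq\beta g^2\int_{r_0}^\infty\Big[r^2(\phi'^2+U-\omega^2\phi^2)+(\kappa+2\omega^2r_0r)\phi^2\Big]dr+O(g^4).$$
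Let $\phi=\sqrt{x_0}$ on $[r_0,R]$, and let it fall linearly to zero on $[R,R+1]$. The integral equals $\frac13\big(U(x_0)-\omega^2x_0\big)R^3+O(R^2)$. Fix $R$ so that this is negative, and then take $g$ small. ∎

Part (a) is the statement (1). It covers the couplings $k=1$, $\alpha=0.001$, $g=0.03$ used for the dyonic profiles in [7]. For these couplings there is an extremal hairy black hole for every value of $g^2V_\infty^2$ in $[0.84,\,0.9)$.

Part (b) covers the potential $1.1\phi^2-2\phi^4+\phi^6$ of [6] whenever $\omega^2>1/11$ in units of the scalar mass.

The mass inequality shows that no RN black hole has the same mass and charges as any of these solutions.

#### 4.2.3 The horizon of the hairy ground state

Non-integer powers are typical of fields at degenerate horizons [12, 16]. The following theorem gives the power in the present model.

**Theorem 4.** *Let $U'\geq0$, as for the exponential potential, and consider a hairy minimiser with $\phi>0$. Then (11) holds, so the throat is that of an extremal RN black hole with $r_h^2=\beta(q_h^2+\kappa^2)$. Moreover $q_h>0$ and $\dot\phi/\phi\to s/r_h$, where $s>0$ and*
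$$s(s+1)=\kappa+r_h^2-q_h^2=\kappa+\beta\kappa^2+(\beta-1)q_h^2. \tag{22}$$
*If $s>1/2$, then with $\rho=r-r_h$,*
$$\sigma(r_h)>0,\qquad N\sim\rho^2/r_h^2,\qquad\phi=\rho^{\,s+o(1)} .$$
*If $s>n$ for an integer $n\geq2$, then all fields extend across the future horizon as a $C^n$ solution.*

*Proof.*

**The exponent.** By Lemma 4, the coefficient $c$ in (8) tends to $c_h=(\kappa+r_h^2-q_h^2)/r_h^2$, and $r^2\lambda\dot\phi\to0$. If $c<0$ for all very negative $\ell$, then (8) gives $\dot\phi<0$ there. That is incompatible with $\phi>0$ and $\phi\to0$. Thus
$$c\ \text{ cannot be negative for all very negative }\ell . \tag{23}$$
In particular $c_h\geq0$, so (22) defines a number $s\geq0$.

The function $u=\dot\phi/\phi$ obeys $\dot u=c-(h+2a/r)u-u^2$. As for (12), it is bounded and tends to a root of the limiting right-hand side. The roots are $s/r_h$ and $-(s+1)/r_h$. The second is excluded by $\phi\to0$.

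**Exclusion of $s=0$.** Suppose that $s=0$. Then $q_h>0$ and $u\to0$. So $\phi^2$ varies more slowly than any exponential, and $S=O(\phi^2)$.

By (5), $(a/\lambda)^{\textstyle\cdot}=-2\alpha rS/\lambda$. Integrating inwards from a fixed point gives $a=O(\phi^2)$. Then (6) and (9) give $e^2=1+O(\phi^2)$ and $f=1+O(\phi^2)$. With $b=rh$, equations (12) and (7) read
$$(b-1)^{\textstyle\cdot}=-\frac{b+1}{r}(b-1)+O(\phi^2),$$
$$\Big(w-\frac qr\Big)^{\textstyle\cdot}=-h\Big(w-\frac qr\Big)+\frac{q(1-b)}{r^2}+O(\phi^2).$$
Integrating these in turn from $-\infty$ gives $b=1+O(\phi^2)$ and $w=q/r+O(\phi^2)$. Using $q^2/r^2=e^2/\beta-\kappa^2/r^2$ and $c_h=0$, we obtain
$$c=-(\kappa+\kappa^2)\big(r_h^{-2}-r^{-2}\big)+O(\phi^2).$$
On the other hand,
$$r^2-r_h^2=\beta(q^2-q_h^2)+O(\phi^2),\qquad q-q_h\geq c_0\int_{-\infty}^\ell\phi^2\,d\ell$$
with $c_0>0$. Since $u\to0$, the last integral divided by $\phi^2$ tends to infinity. So $c<0$ near the horizon, which contradicts (23).

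**The horizon charge.** As $s>0$, the field $\phi$ is square integrable near $\ell=-\infty$. Since $q$ is non-decreasing and $h\to1/r_h$, we have $w\leq Cq$ there. Hence $\dot q\leq C\phi^2q$. If $q_h=0$, Gronwall's inequality gives $q=0$ near the horizon. By Lemma 2 this forces $v\equiv0$, contrary to $\omega>0$.

**Regularity.** We have $\phi=\lambda^{s+o(1)}$ and $a\geq\lambda$. For $s>1/2$, it follows that $S/a$ decays exponentially as $\ell\to-\infty$. Then (5) gives $\sigma_h:=\sigma(r_h)>0$ and $\dot a/a\to1/r_h$. So $a\sim\rho/r_h$, which proves the stated asymptotics.

The functions
$$r,\ \ 1/r,\ \ a,\ \ h,\ \ w,\ \ q,\ \ \sigma,\ \ \phi,\ \ u,\ \ \phi^2/a,\ \ a/\rho,\ \ \rho/a$$
are bounded near the horizon. By (5)–(9), their $\ell$-derivatives are smooth functions of the same list. Since $\rho\,\partial_r=(\rho/a)\,\partial_\ell$, each $r$-derivative costs at most one power of $\rho$.

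Write $O_*(\rho^t)$ for a function whose $j$-th $r$-derivative is $O(\rho^{t-j})$ for all $j\geq0$. For $n<t<s$ we have $\phi=O_*(\rho^t)$ and $p=w\phi/a=O_*(\rho^{t-1})$. Integrating (2) and (3) gives
$$\sigma=\sigma_h+O_*(\rho^{2t-1}),\qquad N=\frac{\rho^2}{r^2}+O_*(\rho^{2t+1}),\qquad v=\sigma_hq_h\Big(\frac1{r_h}-\frac1r\Big)+O_*(\rho^{2t}).$$

In terms of advanced time $\tau$, the metric is $-\sigma^2N\,d\tau^2+2\sigma\,d\tau\,dr+r^2d\Omega^2$. The gauge transformation that brings the electric potential to the form $V\,d\tau$ multiplies the scalars by $\exp(i\chi)$, where $\chi'=\pm w/a=O_*(\rho^{-1})$. So the scalars are still $O_*(\rho^t)$.

For $r\leq r_h$, set the scalars and all remainder terms to zero. This gives the extremal RN interior. All the exponents above exceed $n$, so the extended fields are $C^n$. They solve the field equations on both sides of the horizon, and hence on it by continuity. ∎

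For $\beta\geq1$, equation (22) gives $s(s+1)\geq\kappa+\beta\kappa^2$. Given $k$ and $n$, we can therefore choose $\beta$ so large that $s>n$, and then choose $g<1/(28\beta\sqrt k)$ so that the range (1) is non-empty. For example, $k=1$, $g=10^{-3}$ and $\alpha=2.5\times10^{-5}$ give $s(s+1)\geq6.75$. These couplings yield $C^2$ extremal hairy black holes for all $\omega^2\in[0.028,\,0.04)$.

The scalar field in these extensions is never $C^\infty$. Indeed, $\rho\,\partial_r\log\big(\phi\exp(i\chi)\big)\to s\pm iq_h$, whereas a smooth function vanishing to finite order would give an integer. A Taylor expansion at the horizon therefore misses these solutions.

## 5 Conclusions

Within the static spherical Ansatz of [6, 7], magnetic charge decides whether gauged scalar hair can exist at zero temperature. Electric hairy black holes always have $T_H>0$. For every non-zero monopole number there are extremal hairy black holes, and they have lower grand potential than any bald black hole with the same magnetic charge. For the bounded potential they exist throughout the range (1), and their hair vanishes on a dyonic RN throat. Theorem 3(b) establishes the existence of extremal dyonic hair in the sextic model, as conjectured in [6].

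Several questions remain open. The constant in (1) is sufficient but not optimal. We have not shown that the minimisers are unique, that they are dynamically stable, or that they are the endpoints of the particular numerical branches in [6, 7]. For $s\leq2$, and for non-monotonic potentials, we obtain smooth exteriors with a degenerate horizon but make no claim of a $C^2$ extension.
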